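# The equality cases of the triangle inequality determine operator norms and C\*-norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Tsai, Wang and Wong showed that, outside the $2\times2$ case, a linear self-map of a matrix space that preserves parallel pairs for the spectral norm has rank at most one or is a multiple of an isometry. We prove this for the operator norm induced by any two norms, real or complex, and for maps into any normed space. We also determine exactly which JB\*-triples have this property. Among C\*-algebras the only exceptions are $\mathbb C\oplus\mathbb C$ and $M_2(\mathbb C)$, which solves a problem of the same authors. The maps are not assumed to be continuous, injective or surjective.

## 1. Introduction

Let $X$ be a normed space over $\mathbb F=\mathbb R$ or $\mathbb C$. Vectors $x,y$ are *parallel* if $\|x+\mu y\|=\|x\|+\|y\|$ for some $|\mu|=1$. They form a *TEA pair* (triangle equality attaining) if this holds with $\mu=1$. A linear map *preserves* such pairs if it sends them to pairs of the same kind; no converse is assumed. A linear map $T$ is a *multiple of an isometry* if $\|Tx\|=c\|x\|$ for all $x$, with a fixed $c\ge0$.

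**Definition.** $X$ is *rigid* if every linear map from $X$ into any normed space that preserves parallel pairs has rank at most one or is a multiple of an isometry. $X$ is *TEA-rigid* if every linear map from $X$ into any normed space that preserves TEA pairs is a multiple of an isometry.

Rigid spaces are TEA-rigid (Section 2).

### Previous results

For self-maps of $m\times n$ matrices with the spectral norm, where $m,n\geq2$ and $(m,n)\ne(2,2)$, both conclusions were proved by Li, Tsai, Wang and Wong [1]. They asked which other norms behave in this way, and proposed extensions to C\*-algebras and JB\*-triples. Mal [2] proved the analogue for self-maps of $L(\ell_p^n,\ell_p^m)$ with $p\in\{1,\infty\}$. Other work treats $\ell_p$-norms [3], Ky Fan norms [4] and polyhedral norms [5]. For arbitrary Banach targets, Mal [6] showed that bounded non-injective parallel preservers on $\ell_\infty^n$, $\ell_\infty$ and $c_0$ have rank at most one.

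The strongest results I know for C\*-algebras are in [7]. They cover:

- bijective self-maps of finite-dimensional algebras;
- bijections of $C(K)$-spaces preserving parallelism in both directions;
- two-directional preservers of certain subspaces of $B(H,K)$, under additional finite-rank and continuity or compactness hypotheses.

Problem 1.1 of [7] asks for which C\*-algebras every linear bijection preserving parallelism in both directions is a multiple of an isometry. It also asks whether this always holds for TEA pairs.

### New results

Let $E\otimes_\varepsilon F$ be the algebraic tensor product with the injective norm
$$N(A)=\sup\{|(\varphi\otimes\psi)(A)|:\ \varphi\in E^*,\ \psi\in F^*,\ \|\varphi\|,\|\psi\|\le1\}.$$
Thus $U^*\otimes_\varepsilon V$ is the space of bounded finite-rank operators $U\to V$ with the operator norm.

**Theorem A.** *Let $E,F$ be arbitrary normed spaces over $\mathbb F$ with $\dim E\ge2$ and $\dim F\ge3$. Then $E\otimes_\varepsilon F$ is rigid. If $\mathbb F=\mathbb C$, it is also TEA-rigid when $\dim E=\dim F=2$.*

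So the theorem of [1] holds for every induced matrix norm and every target, with no smoothness or symmetry assumption. For bounded maps it passes to the completion, for instance to the compact operators $U\to V$ between Banach spaces when $V$ has the approximation property. It also follows that each of these norms spans an extreme ray of the cone of seminorms: if $N=p_1+p_2$, then each $p_i$ is additive on TEA pairs.

A *spin space* is the complexification of a real Hilbert space of dimension at least two, with the norm
$$\|a+ib\|^2=|a|^2+|b|^2+2|a\wedge b|.$$
These are the spin factors together with $\mathbb C\oplus_\infty\mathbb C$. The four-dimensional one is $M_2(\mathbb C)$.

**Theorem B.** *Let $X$ be a JB\*-triple of dimension at least two.*

1. *$X$ is TEA-rigid if and only if it is not a Hilbert space.*
2. *$X$ is rigid if and only if it is neither a Hilbert space nor a spin space.*

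*Moreover, every real JB\*-triple of infinite rank is rigid over $\mathbb R$.*

**Corollary C.** *Every C\*-algebra is TEA-rigid. A C\*-algebra is rigid if and only if it is not $\mathbb C\oplus\mathbb C$ or $M_2(\mathbb C)$. The space $B(H,K)$ is rigid for all real or complex Hilbert spaces of dimensions at least two and not both equal to two.*

This answers both questions of [7, Problem 1.1], under weaker hypotheses than were asked for.

To prove Theorem A, we show that almost every rank-one tensor lies inside a face whose size we can estimate. This yields a first-order differential equation for averaged supporting functionals. We solve it using an intersection property of Hessians in the real case, and of closed positive currents in the complex case. The proof of Theorem B is independent and uses an averaging argument with Bergman operators.

## 2. Preliminaries

Throughout, $T$ is a linear map and $p(x)=\|Tx\|$. By the Hahn–Banach theorem, $a$ and $b$ are parallel for a seminorm $p$ exactly when some linear functional $g$ with $|g|\le p$ satisfies $|g(a)|=p(a)$ and $|g(b)|=p(b)$. Parallelism is preserved under scalar multiples and limits.

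If $T:X\to Y$ preserves TEA pairs, so does the injective map $x\mapsto(x,Tx)\in X\oplus_1Y$. When proving TEA-rigidity we may therefore assume that $T$ is injective. In particular, rigid spaces are TEA-rigid. Both properties pass to directed unions of subspaces.

The next lemma extends the smooth-point argument of [2, Lemma 2.3].

**Lemma 1.** *Let $p$ be a seminorm on a finite-dimensional space $V$. Let $S\subset V$ have nonempty interior, and suppose any two elements of $S$ are parallel for $p$. Then there is a linear functional $g$ with $|g|\le p$ on $V$ and $|g|=p$ on $S$. In particular, if $S=V$, then $\ker p$ has codimension at most one.*

*Proof.* Assume $p\neq0$. Choose $a\in S$ with $p(a)>0$ at which $p$ is differentiable. There is exactly one $g$ with $|g|\le p$ and $g(a)=p(a)$. Every $b\in S$ is parallel to $a$, so $|g(b)|=p(b)$. ∎

## 3. Proof of Theorem A

The injective norm respects subspaces, so we may assume that $E$ and $F$ are finite-dimensional. Except in Section 3.4 we assume only that both dimensions are at least two. Fix auxiliary Euclidean norms $|\cdot|$ on $E$ and $F$, and the induced ones on tensors and duals. Let $T$ preserve parallel pairs of $E\otimes_\varepsilon F$, and put $P(x,y)=p(x\otimes y)$.

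### 3.1 Faces through rank-one tensors

For a point $x$ of a finite-dimensional normed space, let $K(x)\in[0,\infty]$ be the least constant such that, for some real-linear $\ell$,
$$\|x+h\|\le\|x\|+\ell(h)+K(x)|h|^2\qquad\text{for all }h .$$
Call $x$ *round* if $K(x)<\infty$. The norm is then differentiable at $x$, with derivative $\ell$. The following is a standard contact-set argument.

**Lemma 2.** *There is $C$ such that, for every $\rho>0$, each point lies within distance $C\rho$ of a point with $K\le1/\rho$. Moreover, $\sqrt K$ is locally integrable. In particular, almost every point is round.*

*Proof.* On the closed set $S=\{K\le1/(2\rho)\}$ define $\Psi(x)=x-\rho\nabla\|x\|$. This map moves points by at most $C\rho$. It is onto, because a maximizer of $\|x\|-|x-w|^2/(2\rho)$ belongs to $S$ and is sent to $w$. This proves the first assertion.

Let $x_1,x_2\in S$ have gradients $\ell_1,\ell_2$. Put $h=\rho(\ell_2-\ell_1)$ in
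$$\|x_2\|+\langle\ell_2,x_1+h-x_2\rangle\le\|x_1+h\|\le\|x_1\|+\langle\ell_1,h\rangle+|h|^2/(2\rho),$$
and add the inequality with the indices exchanged. The result is
$$\langle\ell_1-\ell_2,x_1-x_2\rangle\ge\rho|\ell_1-\ell_2|^2.$$
Hence $\Psi$ is 1-Lipschitz. For Euclidean balls $B_R$ this gives $\operatorname{vol}(S\cap B_R)\ge\operatorname{vol}(B_{R-C\rho})$. Therefore $\operatorname{vol}(B_R\cap\{K>t\})=O(1/t)$, which proves integrability. ∎

If the norm of $E$ is differentiable at $x$, let $\xi_x\in E^*$ be the unique functional with $\xi_x(x)=1$ and $\|\xi_x\|=1/\|x\|$. Its real part is $d\log\|x\|$, and it is continuous on the set of such $x$. Define $\eta_y\in F^*$ in the same way. Put
$$\pi_xe=e-\xi_x(e)x,\qquad \pi_yf=f-\eta_y(f)y,\qquad W_{x,y}=\ker\xi_x\otimes\ker\eta_y,$$
$$\mathcal F_{x,y}=\{A\in x\otimes y+W_{x,y}:\ N(A)=\|x\|\|y\|\}.$$
A multiple of $\xi_x\otimes\eta_y$ norms every element of $\mathcal F_{x,y}$. So this set is convex, and any two of its elements form a TEA pair.

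**Lemma 3.** *If $x,y$ are round, then $\mathcal F_{x,y}$ contains the ball of radius $c/\sqrt{K(x)K(y)}$ about $x\otimes y$ in $x\otimes y+W_{x,y}$. Here $c>0$ is uniform on compact subsets of $(E\setminus0)\times(F\setminus0)$.*

*Proof.* Let $\tau\in\ker\xi_x$ and $z\in\ker\eta_y$ satisfy $16K(x)K(y)|\tau|^2|z|^2\le\|x\|\|y\|$. Given $\varphi,\psi$ in the dual unit balls, put $a=|\varphi(x)|/\|x\|$ and $b=|\psi(y)|/\|y\|$. For all $s\ge0$,
$$|\varphi(x)|+s|\varphi(\tau)|\le\max_{|\lambda|=s}\|x+\lambda\tau\|\le\|x\|+K(x)s^2|\tau|^2.$$
Hence $|\varphi(\tau)|^2\le4K(x)|\tau|^2\|x\|(1-a)$, and similarly for $\psi(z)$. It follows that
$$|(\varphi\otimes\psi)(x\otimes y+\tau\otimes z)|\le\|x\|\|y\|\Big(ab+\sqrt{(1-a)(1-b)}\Big)\le\|x\|\|y\|.$$
So $x\otimes y+\tau\otimes z\in\mathcal F_{x,y}$. Convexity and the singular value decomposition give the ball. ∎

### 3.2 Degenerate maps

Write $S_x=T(x\otimes\cdot)$, a linear map on $F$.

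**Lemma 4.** *If no $S_x$ is injective, then $T$ has rank at most one.*

*Proof.* We first show the following. If $x$ is round, $0\ne y_0\in\ker S_x$ and $y_1\in F$, then there is $\psi\in F^*$ with $\psi(y_0)=1$ and
$$\dim T\big(\mathbb F\,x\otimes y_1+\ker\xi_x\otimes\ker\psi\big)\le1.\tag{1}$$

By Lemma 2 choose $y_t=y_0+ty_1+O(t^{3/2})$ with $K(y_t)\le t^{-3/2}$, for small $t>0$. Along a sequence $t\downarrow0$ we have $\eta_{y_t}\to\psi$ with $\psi(y_0)=1$. Every $B\in\ker\xi_x\otimes\ker\psi$ is a limit of tensors $B_t\in W_{x,y_t}$. The radius in Lemma 3 is at least a constant times $t^{3/4}$, so $x\otimes y_t+tB_t\in\mathcal F_{x,y_t}$ for small $t$. Also
$$t^{-1}T(x\otimes y_t+tB_t)\to T(x\otimes y_1+B).$$
These limits are therefore pairwise parallel. Taking scalar multiples and limits, we obtain (1) from Lemma 1.

Suppose some $S_x$ has rank at least two. Restrict to a two-dimensional subspace of $E$ containing $x$. In it, almost every $x$ is round and has $\operatorname{rank}S_x\ge2$. Take such an $x$, a vector $0\neq y_0\in\ker S_x$, and $\tau$ spanning $\ker\xi_x$. By (1),
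$$\operatorname{ran}S_\tau\subset\mathbb F S_\tau y_0+\mathbb F w\qquad\text{for every nonzero }w\in\operatorname{ran}S_x.$$
Modulo $\mathbb FS_\tau y_0$, either one such $w$ vanishes or two of them are independent. In both cases $\operatorname{ran}S_\tau=\mathbb FS_\tau y_0$.

The norm is not constant in the direction $\tau$. So another such point gives a vector $\tau'$, independent of $\tau$, with $\operatorname{rank}S_{\tau'}\le1$. Write $S_x=aS_\tau+bS_{\tau'}$. Since $S_x$ has rank at least two, both summands are nonzero and their ranges are independent. Now $S_xy_0=0$ forces $S_\tau y_0=0$, hence $S_\tau=0$. This is a contradiction.

Thus every $S_x$ has rank at most one. A linear space of such maps has either a common range line or a common kernel hyperplane. In the first case we are done. In the second, $T(x\otimes y)=\psi_0(y)Sx$ for a linear map $S$ and some $\psi_0\ne0$. Apply (1) with $\psi_0(y_0)=0$ and $\psi_0(y_1)=1$. Since $\psi(y_0)=1$, the functional $\psi_0$ does not vanish on $\ker\psi$. The image in (1) is therefore $S(E)$. ∎

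From now on let $T$ have rank at least two. Then
$$\Omega=\{x\in E:\ S_x\text{ is injective}\}$$
is the complement of a proper algebraic cone, and $P>0$ on $\Omega\times(F\setminus0)$.

### 3.3 A differential equation

Let $G_{x,y}$ be the functional of least Euclidean norm among the $G\in(E\otimes F)^*$ with $|G|\le p$ and $G(x\otimes y)=P(x,y)$. It is bounded and Borel in $(x,y)$, and $G_{x,\lambda y}=(|\lambda|/\lambda)G_{x,y}$ for $\lambda\neq0$.

**Lemma 5.** *Let $x\in\Omega$ and $y$ be round. Write $A=x\otimes y$, $G=G_{x,y}$ and $P=P(x,y)$. Then $p=|G|$ on $\mathcal F_{x,y}$. Moreover, for every linear $\tilde G$ with $|\tilde G|\le p$ and every $B\in W_{x,y}$,*
$$\Big|\tilde G(B)-\frac{\tilde G(A)}{P}G(B)\Big|\le C\Big(1+\sqrt{K(x)K(y)}\Big)|B|\,\big(P-|\tilde G(A)|\big).\tag{2}$$
*The constant $C$ is uniform on compact subsets of $\Omega\times(F\setminus0)$.*

*Proof.* Lemma 1, applied in $\mathbb FA+W_{x,y}$, gives $g$ with $g(A)=P$ and $p=|g|$ on $\mathcal F_{x,y}$. Let $|B|=1$. By Lemma 3 there is $r>0$ with $2/r\le C(1+\sqrt{K(x)K(y)})$ such that $rp(B)\le P/2$ and $A+tB\in\mathcal F_{x,y}$ for $|t|\le r$.

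The fractional linear function $m(t)=\tilde G(A+tB)/g(A+tB)$ maps the complex disc $|t|\le r$ into the closed unit disc. This is immediate if $\mathbb F=\mathbb C$. If $\mathbb F=\mathbb R$, then $m$ has real coefficients and no pole in the disc, so its image is the disc with diameter $m([-r,r])\subset[-1,1]$.

The Schwarz–Pick inequality gives $r|m'(0)|\le1-|m(0)|^2\le2(1-|m(0)|)$. This is (2) with $g$ in place of $G$. Taking $\tilde G=G$ shows that $G=g$ on $W_{x,y}$. ∎

Our main task is to prove
$$G_{x,y}=0\ \text{ on }W_{x,y}\quad\text{for almost every }(x,y).\tag{Z}$$

Put $\omega=G$ in the real case and $\omega=G/P$ in the complex case. Fix $e\in E$ and $\chi\in C_c^\infty(\Omega;\mathbb F)$. For $y\ne0$ define $\Gamma(y)\in F^*$ and $D(y)\in\mathbb F$ by
$$\Gamma(y)(f)=\int\chi(x)\,\omega_{x,y}(\pi_xe\otimes f)\,dx,\qquad D(y)=\Gamma(y)(y).$$
Then $\Gamma(\lambda y)=\operatorname{sgn}(\lambda)\Gamma(y)$ in the real case, and $\Gamma(\lambda y)=\lambda^{-1}\Gamma(y)$ in the complex case.

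Let $u(x,y)=P(x,y)/\|x\|$. Let $\partial_e$ be the derivative in $x$ in the direction $e$, taken in the Wirtinger sense if $\mathbb F=\mathbb C$. For each $y$ and almost every $x$, the number $\omega_{x,y}(\pi_xe\otimes y)$ equals $\|x\|\partial_eu$ in the real case and $2\partial_e\log u$ in the complex case. Integration by parts gives
$$D(y)=-\int\partial_e(\chi\|x\|)\,u\,dx\quad(\mathbb F=\mathbb R),\qquad D(y)=-2\int(\partial_e\chi)\log u\,dx\quad(\mathbb F=\mathbb C).\tag{3}$$
In particular, $D$ is locally Lipschitz on $F\setminus0$.

Choose linear coordinates $y_j$ on $F$, and consider the one-forms $\alpha=\sum\Gamma_j\,dy_j$ and $\eta=\sum\eta_j\,dy_j$.

**Lemma 6.** *In the sense of distributions on $F\setminus0$,*
$$d\Gamma_j=\eta_j\,(dD-\alpha)+R_j.\tag{4}$$
*If $\mathbb F=\mathbb R$, then $R_j=0$. If $\mathbb F=\mathbb C$, then $R_j$ is a locally bounded $(1,0)$-form, which vanishes if* (Z) *holds. In particular, $\Gamma$ agrees almost everywhere with a locally Lipschitz map.*

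*Proof.* Fix $f,h\in F$ and let $t\downarrow0$. A tilde denotes evaluation at $(x,y+th)$. Put $A=x\otimes y$ and $B=\pi_xe\otimes\pi_yf$. Then
$$0\le P-|\tilde G(A)|\le P-\operatorname{Re}\tilde G(A)=P-\tilde P+t\operatorname{Re}\tilde G(x\otimes h).$$
The right side is $O(t)$ locally uniformly. It is $o(t)$ whenever $P(x,\cdot)$ is differentiable at $y$, because then $\tilde G(x\otimes h)\to G(x\otimes h)$.

In the real case, (2) now gives $(\tilde\omega(B)-\omega(B))/t\to0$ almost everywhere. In the complex case, divide (2) by $\tilde P$ and use $\tilde\omega(A)=1-t\tilde\omega(x\otimes h)$. This gives, almost everywhere,
$$\frac{\tilde\omega(B)-\omega(B)}t\to-\omega(x\otimes h)\,\omega(B),$$
and the limit is complex-linear in $h$. In both cases the quotients are bounded by $C(1+\sqrt{K(x)K(y)})$. By Lemma 2 they converge in $L^1_{\rm loc}$.

Now write $f=\pi_yf+\eta_y(f)y$. Integrating against $\chi$, we see that $t^{-1}(\Gamma(y+th)-\Gamma(y))(\pi_yf)$ converges in $L^1_{\rm loc}$. Its limit is the term $R$. The remaining component satisfies
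$$\frac{(\Gamma(y+th)-\Gamma(y))(y)}t=\frac{D(y+th)-D(y)}t-\Gamma(y+th)(h)\to(dD-\alpha)(h)$$
in $L^1_{\rm loc}$. This proves (4). ∎

We use the Lipschitz representative of $\Gamma$ from now on. We also use the Leibniz rule for a locally Lipschitz function times a locally bounded form whose exterior derivative is a measure, and its analogue for $\bar\partial$. Both follow by mollifying the function. Write $\nu(y)=\|y\|$.

### 3.4 Proof of (Z) when $n=\dim F\ge3$

The following lemma is the main use of the dimension hypothesis. For basic facts on currents and plurisubharmonic functions see [8].

**Lemma 7.** *Let $n\ge3$.*

(a) *If $k_1,k_2$ are sublinear functions on $\mathbb R^n$ whose distributional Hessians are nonzero on $\mathbb R^n\setminus0$, then the supports of these Hessians meet in $\mathbb R^n\setminus0$.*

(b) *The supports of two nonzero closed positive $(1,1)$-currents on $\mathbb{CP}^{n-1}$ meet.*

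*Proof.* (a) Suppose not, and take $y_0\ne0$ in the support of $\nabla^2k_2$. After subtracting a linear function, $k_1$ vanishes near $y_0$, so $k_1\geq0$. Then $\Lambda=\{k_1=0\}$ is a closed convex cone, different from $\mathbb R^n$, with $y_0$ in its interior. Its boundary is the graph of a convex function over a hyperplane, so $\partial\Lambda\setminus0$ is connected.

This set lies in the support of $\nabla^2k_1$. Hence $k_2$ is linear near each of its points. By connectedness we may subtract one linear function and assume that $k_2\geq0$, and that $\partial\Lambda\setminus0$ lies in the interior of the convex cone $\Lambda'=\{k_2=0\}$.

A two-dimensional subspace through $y_0$ meets $\Lambda$ in a sector of angle at most $\pi$, whose boundary rays are interior to $\Lambda'$. If the angle is less than $\pi$, then $y_0$ is interior to $\Lambda'$. If it equals $\pi$, then $0$ is interior to $\Lambda'$, so $\Lambda'=\mathbb R^n$. Both cases contradict the choice of $y_0$.

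(b) This is standard. If the supports were disjoint, averaging over a small neighbourhood of the identity in $U(n)$ would give smooth closed forms with disjoint supports. Their classes are positive multiples of the hyperplane class, whose square is nonzero. ∎

**The real case.** Put $\psi_j=\partial\nu/\partial y_j=\nu\eta_j$ and $a=(dD-\alpha)/\nu$. Equation (4) reads $d\Gamma_j=\psi_ja$. Hence $d\alpha=a\wedge d\nu$, and
$$da=-\nu^{-1}d\nu\wedge a-\nu^{-1}d\alpha=0.$$
Since $F\setminus0$ is simply connected, $a=d\Phi$ for a locally Lipschitz function $\Phi$. The form $a$ vanishes in the radial direction and is invariant under $y\mapsto-y$. So $\Phi$ is even and homogeneous of degree zero.

Let $h\ge0$ be a smooth function on $\mathbb R$. The form $\psi_j\,d(h\circ\Phi)=h'(\Phi)\,d\Gamma_j$ is closed, because $d\Phi\wedge d\Gamma_j=0$. Write it as $dV_j$, where $V_j$ is positively homogeneous of degree zero, and put
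$$k=h(\Phi)\,\nu-\sum_jy_jV_j.$$
Using $\sum y_j\psi_j=\nu$, we get $\partial_jk=h(\Phi)\psi_j-V_j$, and then
$$\nabla^2k=h(\Phi)\,\nabla^2\nu\ge0\quad\text{on }F\setminus0.$$
So $k$ is convex on every line missing $0$. By continuity and positive homogeneity it is sublinear.

If $\Phi$ took two values on the support of $\nabla^2\nu$, two functions $h$ with disjoint supports would contradict Lemma 7(a). We may therefore normalize $\Phi$ to vanish on that support. Then $d(\Gamma_j-\Phi\psi_j)=-\Phi\,d\psi_j=0$. Thus $\Gamma_j-\Phi\psi_j$ is constant. It is also odd, so it is zero. Consequently
$$\Gamma(y)(\pi_yf)=0\quad\text{for almost every }y\text{ and all }f.\tag{5}$$

**The complex case.** Here $D$ is a function on the projective space $\mathbb P(F)$, and $\eta=2\partial\log\nu$. The expression $\Theta=i\partial\bar\partial\log\nu$ defines a nonzero closed positive current on $\mathbb P(F)$.

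The $(0,1)$-part of (4) is $\bar\partial\Gamma_j=\eta_j\bar\partial D$, so $\bar\partial\alpha=\bar\partial D\wedge\eta$. The form $\alpha_0=\alpha-D\eta$ is invariant under scalar multiplication and vanishes in the complex radial direction. It therefore descends to a bounded $(1,0)$-form on $\mathbb P(F)$, and
$$\bar\partial\alpha_0=-D\,\bar\partial\eta=-2iD\,\Theta.\tag{6}$$

Suppose first that $D$ is real-valued, and let $h\ge0$ be smooth. The form $\bar\partial(h\circ D)\wedge\eta=h'(D)\bar\partial\alpha$ is $\bar\partial$-closed, because $\bar\partial D\wedge\bar\partial\alpha=0$. Hence so is
$$h(D)\,\bar\partial\eta=\bar\partial\big(h(D)\eta\big)-\bar\partial(h\circ D)\wedge\eta.$$
Thus $h(D)\Theta$ is positive and $\bar\partial$-closed. Being real, it is closed. By Lemma 7(b), $D$ is constant on $\operatorname{supp}\Theta$. Pairing (6) with the $(n-2)$-th power of the Fubini–Study form shows that this constant is zero.

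By (3), $D$ is real whenever $\chi=\bar\partial_e\chi_0$ with $\chi_0\in C_c^\infty(\Omega;\mathbb R)$. So for every $y$ lying over $\operatorname{supp}\Theta$,
$$\int(\partial_e\bar\partial_e\chi_0)\log u(x,y)\,dx=0\qquad\text{for all such }\chi_0\text{ and all }e.$$
This says that $\log u(\cdot,y)$ is pluriharmonic on $\Omega$. It is invariant under scalars and bounded above, so it extends across the algebraic complement of $\Omega$ to a plurisubharmonic function on $\mathbb P(E)$. Hence it is constant.

Now (3) shows that $D=0$ on $\operatorname{supp}\Theta$ for *every* $\chi$. By (6), $\alpha_0$ is a holomorphic one-form on projective space, so $\alpha_0=0$. This is (5).

In both cases, apply (5) to a countable dense family of functions $\chi$ and a basis of vectors $e$. Fubini's theorem gives (Z).

### 3.5 End of the proof

**Lemma 8.** *If $\dim E,\dim F\ge2$ and* (Z) *holds, then $p=cN$ for a constant $c$.*

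*Proof.* We first show that $D=0$. By (Z), $\Gamma(y)=D(y)\eta_y$ almost everywhere. So $\eta$ is locally Lipschitz on the open cone $U=\{D\ne0\}$, and there (4) becomes $d\eta_j=-\eta_j\eta$. The ratios of the $\eta_j$ are therefore locally constant. Since $\eta_y(y)=1$ and $\operatorname{Re}\eta=d\log\nu$, each point of $U$ has a connected neighbourhood $V$ on which $\nu=|\ell|$ for some $\ell\in F^*$. By convexity $\|\ell\|=1$.

For $x\in\Omega$, the tensors $x\otimes y$ with $y\in V$ are pairwise parallel. By Lemma 1, $P(x,\cdot)$ agrees on $V$ with the modulus of a linear functional that has no zero in $V$. By (3), $D$ is linear on $V$ in the real case and pluriharmonic on $V$ in the complex case.

Consider the continuous function on $\mathbb P(F)$ given by $|D|/\nu$ in the real case and $|D|$ in the complex case. Where it is nonzero, it is subharmonic in the chart $\ell=1$. If its maximum were positive, the maximum principle would make it constant. Then $U=F\setminus0$, and by connectedness $\nu=|\ell|$ for a single $\ell$. This is impossible because $\dim F\geq2$.

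So $D=0$ for all $\chi$ and $e$. By (3), the locally Lipschitz function $u(\cdot,y)$ has zero gradient almost everywhere, and is therefore constant. Thus $P(x,y)=\|x\|q(y)$ for a norm $q$. In particular $T(\cdot\otimes y)$ is injective for all $y\neq0$. Since (Z) is symmetric in $E$ and $F$, we may exchange their roles. This gives $P(x,y)=c\|x\|\|y\|$.

Next let $x,y$ be any round points. Approximate $(x,y)$ by pairs $(x_k,y_k)$ at which (Z) holds, and let $\tilde G$ be a cluster point of $G_{x_k,y_k}$. Then $|\tilde G|\le p$, $\tilde G(x\otimes y)=P(x,y)$, and $\tilde G$ vanishes on $W_{x,y}$. By (2), $G_{x,y}$ vanishes there too. Lemma 5 gives $p=cN$ on $\mathcal F_{x,y}$.

Finally, let $A$ be a round point of $N$ with $N(A)=1$. Choose norm-one $\varphi,\psi$ with $(\varphi\otimes\psi)(A)=1$. Then $x=(\mathrm{id}\otimes\psi)A$ and $y=(\varphi\otimes\mathrm{id})A$ are unit vectors, and
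$$\|x+h\|\le N(A+h\otimes y)\le1+\operatorname{Re}\varphi(h)+K(A)|y|^2|h|^2.$$
So $x$ is round and $\xi_x=\varphi$. Likewise $y$ is round and $\eta_y=\psi$. Since $A-x\otimes y\in\ker\varphi\otimes\ker\psi$, we have $A\in\mathcal F_{x,y}$, and $p(A)=c$. Round points form a dense cone, so $p=cN$. ∎

This proves Theorem A when $\dim F\ge3$. In the complex $2\times2$ case, let $T$ be an injective TEA preserver. Then $p$ is affine on each $\mathcal F_{x,y}$. For round $x,y$ and $B\in W_{x,y}$, the function $t\mapsto|P(x,y)+tG_{x,y}(B)|$ is therefore affine on a complex disc. This forces $G_{x,y}(B)=0$. So (Z) holds and Lemma 8 applies. ∎

## 4. Proof of Theorem B

### 4.1 A lemma on $\ell_\infty$-sums

**Lemma 9.** *If $Z$ is a normed space with $\dim Z\ge2$, then $Z\oplus_\infty\mathbb F$ is rigid.*

*Proof.* Let $T$ preserve parallel pairs, and write $P(z)=p(z,0)$. Assume first that $\dim Z=2$.

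Suppose $P(z_0)=0$ with $z_0\ne0$. For any $z,t,t'$, the vectors $(z+Rz_0,t)$ and $(z+Rz_0,t')$ are parallel when $R$ is large. Hence $T(z,t)$ and $T(z,t')$ are parallel. By Lemma 1, $T(z,0)$ and $T(0,1)$ are dependent for every $z$. Since $\dim T(Z)\le1$, the map $T$ has rank at most one.

Now suppose $P$ is a norm. For $z\neq0$, Lemma 1 gives
$$p(z,t)=|P(z)+\gamma(z)t|\qquad(|t|\le\|z\|),$$
and this formula shows that $\gamma$ is continuous. For small $\delta>0$ we have $p>0$ on the connected open set $U=\{|t|<\delta\|z\|\}$. We use the fact that, in a positive semidefinite matrix of measures, a zero diagonal entry forces its whole row to vanish.

- If $\mathbb F=\mathbb R$, then $p$ is convex, and affine in $t$ on $U$. So $\partial_tp=\gamma$ is constant. It is odd, hence zero.
- If $\mathbb F=\mathbb C$, then $\log p$ is plurisubharmonic, and harmonic in $t$ on $U$. So $\partial_t\log p$ is holomorphic. At $t=0$ it equals $\gamma/(2P)$, which is homogeneous of degree $-1$ on $Z\setminus0$. By Hartogs' theorem it is zero.

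Thus $p(z,t)=P(z)$ for $|t|\le\|z\|$. On the cone $\|z\|\le|t|$, Lemma 1 gives $p(z,t)=|\ell(z)+ct|$ with $\ell$ linear. When $|t|=\|z\|$ this is independent of the phase of $t$, so $c\ell=0$. If $c=0$, then $P=|\ell|$ is not a norm. Hence $\ell=0$ and $p=|c|\,\|\cdot\|$.

For general $Z$, suppose $T$ has rank at least two. Then the same holds on $Z_0\oplus\mathbb F$ for some plane $Z_0$, so $T$ is injective there. Fix $0\ne z_0\in Z_0$. For every plane $Z_1$ containing $z_0$, the rank of $T$ on $Z_1\oplus\mathbb F$ is at least two. So $p=p(0,1)\|\cdot\|$ on all these subspaces. ∎

### 4.2 Facts about JB\*-triples

We use the following standard facts [9, 10, 11]. Write
$$L(a,b)x=\{a,b,x\},\qquad Q(a)x=\{a,x,a\},\qquad B(a,a)=I-2L(a,a)+Q(a)^2.$$
Elements are *orthogonal* if $L(a,b)=0$. The *rank* of a triple is the supremum of the sizes of orthogonal families of nonzero elements. A real JB\*-triple is a closed real subtriple of a JB\*-triple.

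**(J1)** The elements orthogonal to $a$ form a subspace $a^\perp$. Orthogonal elements satisfy $\|a+b\|=\max(\|a\|,\|b\|)$.

**(J2)** The closed subtriple generated by a unit vector $x$ is isometrically $C_0(\Sigma)$, where $1\in\Sigma\subset(0,1]$, $\Sigma\cup\{0\}$ is compact, and $x$ is the function $t\mapsto t$.

**(J3)** If $\|a\|\le1$, then $\|B(a,a)\|\le1$. Indeed, for $\|a\|<1$ its square root is the derivative at $0$ of an automorphism of the unit ball.

**(J4)** The bidual is a JB\*-triple containing $X$ as a subtriple. Orthogonal tripotents $e_1,\dots,e_m$ give a Peirce decomposition $\bigoplus_{0\le j\le k\le m}X_{jk}$. The space $e_i^\perp$ is the sum of the $X_{jk}$ with $i\notin\{j,k\}$, and the projection onto $X_{ii}$ is contractive. For $a=\sum a_je_j$ with real $a_j$, the operator $B(a,a)$ acts on $X_{jk}$ as $(1-a_j^2)(1-a_k^2)$, where $a_0=0$.

**(J5)** A JB\*-triple of finite rank is a finite $\ell_\infty$-sum of Cartan factors. Each of them is finite-dimensional, a spin factor, or of the form $B(\mathbb C^k,H)$; see also [12]. The triples of rank one are the Hilbert spaces.

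**(J6)** In a finite-dimensional triple of rank $r$, a *frame* is a family of $r$ orthogonal minimal tripotents. Every minimal tripotent belongs to a frame. Every $x$ equals $\sum\lambda_ie_i$ for some frame, with $\|x\|=\lambda_1\ge\dots\ge\lambda_r\ge0$. For a frame, $X_{00}=0$ and $X_{ii}=\mathbb Ce_i$. If $r=2$ and $X_{01}=X_{02}=0$, then $X$ is a spin space.

### 4.3 Infinite rank

Let $X$ be a real or complex JB\*-triple of infinite rank. Let $T$ preserve parallel pairs and have rank at least two. Fix $n\ge5$.

The set $\Sigma$ in (J2) has at least $n$ points exactly when the first $n$ odd powers of $x$ are independent. Such elements exist: take $x_0=\sum_{i=1}^n(i/n)a_i$ with orthogonal unit vectors $a_i$. They are dense, because on any real line through $x_0$ independence can fail only at the zeros of a nonzero polynomial.

Fix such a unit vector $x$ and points $1=t_1>\dots>t_n$ of $\Sigma$. Choose disjoint closed intervals in $(0,\infty)$ around the $t_i$. Choose $s_i,v_i\in C_0(\Sigma)$ with values in $[0,1]$, supported in the $i$-th interval, such that $v_i(t_i)=1$ and $s_i=1$ on the support of $v_i$. Put $B_i=B(s_i,s_i)$ and $C_i=I-B_i$. The $B_i$ are commuting contractions, and
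$$B_iX\subset v_i^\perp,\qquad C_iC_jC_k=0\quad\text{for distinct }i,j,k.\tag{7}$$

To check commutativity and (7), work in the bidual. Approximate the $s_i$ uniformly by simple Borel functions with disjoint supports that still equal $1$ on the support of $v_i$. For simple functions the assertions follow from (J4): on each Peirce space the $B_i$ are scalars, and at most two of them differ from $1$.

In particular,
$$I=B_1+B_2C_1+B_3C_2C_1.\tag{8}$$
This identity plays the role of the partition of unity used for $C(K)$ in [7].

Each space $M_i=v_i^\perp\oplus_\infty\mathbb Fv_i$ is rigid by Lemma 9, and contains all the $v_j$. So either $T$ has rank at most one on every $M_i$, or $p=c\|\cdot\|$ on every $M_i$ with a common $c>0$.

*The first alternative is impossible.* Under it, each $TB_iX$ has dimension at most one. If $TB_i\ne0$, then $TB_iB_j=0$ for at most two indices $j$, since three such indices would give $TB_i=TB_iC_jC_kC_l=0$. Suppose $TB_i\ne0$ and $TB_{i'}\ne0$. As $n\ge5$, some $j$ has $TB_iB_j\ne0$ and $TB_{i'}B_j\ne0$. Then $TB_iX=TB_jX=TB_{i'}X$. By (8), $T$ has rank at most one, contrary to assumption.

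So the second alternative holds, and (8) shows that $T$ is bounded. By (7), the operator
$$f(t)=\prod_i\big((1-t)I+tB_i\big)=I-t\sum_iC_i+t^2\sum_{i<j}C_iC_j$$
is quadratic in $t$. It is a contraction for $0\le t\le1$. Hence $\sum C_i=3f(0)-4f(\tfrac12)+f(1)$ has norm at most $8$. From $I=\frac1n\sum B_i+\frac1n\sum C_i$ we obtain
$$\|T\|\le c+\frac8n\|T\|.\tag{9}$$

We claim that $p(x)=c$. Let $h_i$ be the piecewise linear function with nodes $0,t_n,\dots,t_1$ that equals $1$ at $t_i$ and $0$ at the other nodes. The $h_i$ span an isometric copy of $\ell_\infty^n$, which contains $x=\sum t_ih_i$. Since $h_1,h_2\in v_n^\perp$, we have $p=c\|\cdot\|$ on their span. By Lemma 9 the same holds on the whole copy of $\ell_\infty^n$, which proves the claim.

By (9), $p(x)\ge(1-8/n)\|T\|$ on a dense subset of the unit sphere, and hence on all of it. Letting $n\to\infty$ gives $p=\|T\|\,\|\cdot\|$. So $X$ is rigid.

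### 4.4 Finite rank

Let $X$ be complex of finite rank $r\ge2$. Assume one of the following:

(i) $X$ is not a spin space, and $T$ preserves parallel pairs and has rank at least two;

(ii) $T$ is injective and preserves TEA pairs.

By (J5), $X$ is a directed union of finite-dimensional subtriples of rank $r$. In case (i) they can be chosen not to be spin spaces. So we may assume $\dim X<\infty$.

For a frame $(e_i)$ put $M_i=e_i^\perp\oplus_\infty\mathbb Ce_i$. We claim that on each $M_i$ the map $T$ has rank at most one or is a multiple of an isometry.

In case (i) this is Lemma 9, unless $\dim e_i^\perp=1$. In that case $r=2$; say $i=1$. Then $X_{02}=0$, so $X_{01}\ne0$ by (J6). Hence $M_1\subset M_2$, and Lemma 9 applies to $M_2$.

In case (ii), let $a,b$ be orthogonal unit vectors. On the disc $|t|\le1$, the function $p(a+tb)$ is affine. By Lemma 1 it is also the modulus of a complex affine function. So it is constant. By symmetry, $p=p(a)\|\cdot\|$ on the span of $a$ and $b$, and the claim follows.

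Every $M_i$ contains the frame. So either $T$ has rank at most one on all the $M_i$, or $p=c\|\cdot\|$ on all of them with a common $c>0$. In the second case call the frame *good*. This is equivalent to independence of $Te_1$ and $Te_2$, so it is an open condition.

For $w\in X_{01}$ or $w\in X_{1j}$ with $j\ge2$, consider the triple derivation $\delta=2L(w,e_1)-2L(e_1,w)$. The maps $e^{t\delta}$, $t\in\mathbb R$, are automorphisms. The Peirce rules give
$$\delta e_1=w,\qquad \delta e_2=0\ \ (w\in X_{01}),\qquad\delta e_j=-w^*\ \ (w\in X_{1j}).\tag{10}$$
Here $w^*=Q(e_1+e_j)w$ is a conjugate-linear involution of $X_{1j}$.

*A good frame exists.* Suppose not. For any frame and $w\in X_{1j}$ we then have $Te^{t\delta}e_1\wedge Te^{t\delta}e_j=0$. Differentiating gives $Tw\wedge Te_j=Te_1\wedge Tw^*$. One side is linear in $w$ and the other is conjugate-linear, so both vanish. Thus $Te_1\wedge Tw=0$ for $w\in X_{1j}$. The same holds for $w\in e_1^\perp\subset M_1$ and for $w\in X_{01}\subset M_2$. Hence $Te\wedge Tw=0$ for every minimal tripotent $e$ and every $w\in X$. So $T$ has rank at most one, a contradiction.

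For a good frame, the real polynomial map $x\mapsto Tx\wedge T\{x,x,x\}$ is nonzero at $e_1+2e_2$. It is therefore nonzero almost everywhere. So for almost every $x$, the frame in the decomposition $x=\sum\lambda_ie_i$ is good, with constant $c=p(x)/\|x\|$.

Fix such an $x$, and choose a linear functional $g$ with $|g|\le p$ and $g(e_1)=c$. Since $p=c\|\cdot\|$ on $M_1$, $g$ vanishes on $e_1^\perp$.

Let $w\in X_{01}$, or let $w\in X_{1j}$ with $w^*=\pm w$. By (10), $e^{t\delta}$ fixes $e_2$ or $e_1\pm e_j$, respectively. So for small $t$ the frame $(e^{t\delta}e_i)$ is good with the same constant $c$. Therefore $\operatorname{Re}g(e^{t\delta}e_1)\le c$, with equality at $t=0$, and $\operatorname{Re}g(w)=0$. These vectors $w$ span $X_{01}$ and the $X_{1j}$ over $\mathbb R$, so $g$ vanishes on those spaces.

Thus $g/c$ is the coordinate of the contractive projection onto $\mathbb Ce_1$. In particular $|g|\le c\|\cdot\|$ and $g(x)=c\|x\|=p(x)$. So $\operatorname{Re}g$ is a subgradient at $x$ of both $p$ and $c\|\cdot\|$. The locally Lipschitz function $p/\|\cdot\|$ therefore has zero gradient almost everywhere on $X\setminus0$, and is constant.

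### 4.5 The exceptions

In a Hilbert space, parallel vectors are proportional and TEA pairs are nonnegatively proportional. Every linear map preserves both relations. So a Hilbert space of dimension at least two is neither rigid nor TEA-rigid.

Let $X$ be the spin space over a real Hilbert space $H$, and extend the inner product bilinearly. For orthonormal $u,v\in H$ put $f_{u,v}(x)=\langle x,u\rangle-i\langle x,v\rangle$. Let $a',b'$ be the projections of $a,b$ onto the oriented plane spanned by $u,v$. Then
$$|f_{u,v}(a+ib)|^2=|a'|^2+|b'|^2+2\det(a',b').$$
Hence $\|x\|=\max_{u,v}|f_{u,v}(x)|$. Equality holds at $(u,v)$ exactly when $a,b$ lie in that plane and $\det(a,b)\ge0$. So two elements are parallel exactly when they satisfy this condition for a common oriented plane.

The complexification of any invertible operator on $H$ preserves this relation in both directions. It is a multiple of an isometry only if the operator on $H$ is one. So $X$ is not rigid. This completes the proof of Theorem B. ∎

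*Proof of Corollary C.* The nonzero C\*-algebras of rank at most two are $\mathbb C$, which is trivially rigid, and the spin spaces $\mathbb C\oplus\mathbb C$ and $M_2(\mathbb C)$. So the first two assertions follow from Theorem B. If $H$ or $K$ is finite-dimensional, then $B(H,K)$ is covered by Theorem A. Otherwise it has infinite rank, and Theorem B applies. ∎

## 5. Sharpness

The dimension hypotheses in Theorem A cannot be removed. With the spectral norm, $M_2(\mathbb C)$ is a spin space. The space $M_2(\mathbb R)$ is isometric to $\ell_2^2\oplus_1\ell_2^2$, and no nontrivial $\ell_1$-sum is TEA-rigid, because rescaling one summand preserves TEA pairs.

Nor does Theorem A extend to every space of operators containing the finite-rank ones. On $C[0,1]$, Daugavet's identity $\|\lambda I+A\|=|\lambda|+\|A\|$ holds for all finite-rank $A$. So the span of the identity and the finite-rank operators is an $\ell_1$-sum.

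We have not characterized all rigid normed spaces, nor decided which non-Euclidean $2\times2$ operator norms are rigid.
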